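\documentclass[10pt, draftcls, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\cv}{\mathbf{c}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\uv}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\wv}{\mathbf{w}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\yv}{\mathbf{y}}
\newcommand{\zv}{\mathbf{z}}
\newcommand{\Adv}{\mathrm{Adv}}
\newcommand{\rd}{\mathrm{rd}}
\allowdisplaybreaks

\begin{document}
\title{Local Leakage in Linear Threshold Schemes over Prime Fields:
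Attacks and a Matching Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies linear $k$-out-of-$n$ secret sharing over a prime field when an adversary learns a few bits of every share. Benhamouda, Degwekar, Ishai and Rabin proved that all such schemes resist a constant number of bits once $k/n$ is close enough to one, and conjectured that Shamir's scheme resists one bit at every constant rate. It is shown here that this conjecture does not extend to the class of schemes covered by their theorem. For $k\le 10^{-5}n$, there are schemes over prime fields in which one bit from each share determines the entire secret. At every fixed rate below one, a constant number of bits suffices. Moreover, the number of bits per share that all schemes tolerate is characterized for all $n$ and $k$. With $Q=n/(n-k+1)$, it equals $\min\{\frac12\log n,\frac32\log Q\}$ up to an additive error of $\frac12\log\log(2Q)+O(1)$. The resilience half of this statement improves the earlier guarantee of about $\frac12\log Q$ bits. The attacks spread the secret over many punctured nodes, which are then repaired jointly from rounded shares. Finally, the construction gives MDS Max-LINSAT instances of constant rate that have no nearly perfect solution.
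\end{abstract}

\section{Introduction}

A threshold scheme hides a secret from any $k-1$ of its $n$ shares. Side channels give an adversary a different view, namely a little information about every share. Whether the secret survives such \emph{local leakage} is closely tied to node repair in distributed storage. A linear threshold scheme is an MDS code with one punctured node that holds the secret~\cite{Shamir,Massey}, and a low-bandwidth repair of that node is a leakage attack. In characteristic two, the repair scheme of Guruswami and Wootters~\cite{GW} recovers a Shamir secret from one bit per share.

That attack uses subfields. Benhamouda, Degwekar, Ishai and Rabin~\cite{BDIR} showed that prime fields behave differently: there, \emph{every} linear threshold scheme resists $m$ bits per share if its rate $k/n$ exceeds a constant $R_m<1$. They conjectured that, for Shamir's scheme and one bit, any positive rate is enough. Their theorem raises two questions which, to our knowledge, have remained open. Are a prime field and a constant rate by themselves sufficient for leakage resilience? And how many bits do all linear schemes with given $n$ and $k$ tolerate? At constant rate, the known answer to the second question lay between a constant and $O(\log n)$.

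In this paper, we answer the first question in the negative, and we answer the second up to a lower order term. Our multi-bit attack has parallels with two ideas of Rawat, Koyluoglu and Vishwanath~\cite{RKV}. The first is that many nodes can be repaired together at a central location more cheaply than one by one. The second is that placing a secret on those nodes and puncturing them gives a scheme whose secret can be decoded with little communication. In our setting, the repair is approximate. Each share reports its most significant bits. Any single parity check then accumulates at least $k$ rounding errors, which wrap around the field and erase the information. However, we construct $\Theta(n)$ checks whose \emph{joint} error occupies an exponentially small part of its range. A secret that is spread over the corresponding nodes is therefore exposed.

\subsection{Related work}

Let $r=n-k+1$ and $Q=n/r$. For large $Q$, the bound of~\cite{BDIR} on the adversary's advantage has the form $2^{O(mr)}\exp(-\Omega(n/4^m))$, which gives resilience to $(\frac12-o(1))\log Q$ bits. For one bit, Maji et al.~\cite{MNPW} lowered the sufficient rate to $0.78$, again using only the MDS property. Klein and Komargodski~\cite{KK} reached $0.69$ for Shamir's scheme.

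Recently, Sun and Wootters~\cite{SWb} and Nguyen~\cite{Nguyen} proved one-bit resilience of Shamir's scheme slightly below rate $1/2$, and Zhang, Wang and Kong~\cite{ZWK} obtained the rate $0.489$. Nguyen also showed that Shamir's scheme resists $\Omega(\log n)$ bits at each fixed rate above $1/2$. This line of work uses list recovery of the dual Reed--Solomon code (see~\cite{BCPZZ} for recent progress on decoding these codes). Schemes from random linear codes are shown to be resilient in~\cite{MPSW,DLMNRR}. Our results imply that Nguyen's logarithmic guarantee fails for general linear threshold schemes at every fixed rate below one.

As for attacks over prime fields, Nielsen and Simkin~\cite{NS} showed that one bit can suffice when $k=O(n/\log n)$. Attacks on additive sharing, with advantage exponentially small in $k$, are analyzed in~\cite{Tight}. Boudgoust and Simkin~\cite{BS} break every linear scheme by scaling the shares and rounding them to $\log k+O(1)$ bits. Con and Tamo~\cite{CT} earlier used partitions into arithmetic progressions to repair Reed--Solomon codes over prime fields. Our leakage functions are of the same kind. At constant rate, all of these attacks need $\Omega(\log n)$ bits per share to reach a constant advantage.

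Finally, Sun and Wootters~\cite{SWa} connected leakage resilience with the MDS Max-LINSAT problem, to which decoded quantum interferometry~\cite{DQI} applies. They gave upper bounds on the rate above which every instance over a prime field has a nearly perfect solution. We know of no earlier proof that this rate is positive.

\subsection{Contributions}
We obtain the following results.
\begin{itemize}
\item We prove that every linear threshold scheme over a prime field resists about $\min\{\frac12\log n,\frac32\log Q\}$ bits per share, and we construct schemes that match this bound up to $\log\log(2Q)+O(1)$ bits (Theorem~\ref{thm:main}).
\item At every fixed rate below one, we construct schemes whose entire secret is determined by a constant number of bits from each share (Theorem~\ref{thm:exact}).
\item At every rate up to $10^{-5}$, we show that a single bit from each share can determine the entire secret (Theorem~\ref{thm:onebit}). Hence no argument that uses only linearity, the MDS property and primality of the field can prove the conjecture of~\cite{BDIR}.
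\item We construct balanced MDS Max-LINSAT instances of rate $R$ in which at most a fraction $\frac12+O(\sqrt R\log(1/R))$ of the constraints can be satisfied (Theorem~\ref{thm:linsat}).
\end{itemize}
Our constructions are probabilistic and, at constant rate, use shares of $\Omega(n)$ bits. As is standard in this model, the adversary is computationally unbounded. The constructions do not produce Shamir schemes, so they do not refute the conjecture of~\cite{BDIR} itself.

\section{Local leakage model}

Let $1\le k\le n$ and let $p$ be a prime. A \emph{linear $(n,k)$ scheme} is an $[n+1,k]$ MDS code $\Cc$ over $\F_p$ with coordinates $0,1,\dots,n$. To share $s\in\F_p$, the dealer picks a uniform codeword with $c_0=s$ and hands out $\cv=(c_1,\dots,c_n)$. Given $s$, any $k-1$ shares are independent and uniform. Throughout, $\log$ is to base two, $O(\cdot)$ hides absolute constants, and
\begin{equation*}
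r=n-k+1,\qquad Q=\frac nr,\qquad \lambda=\ln(eQ)\ge1 .
\end{equation*}

An \emph{$M$-ary leakage} is a tuple $f=(f_1,\dots,f_n)$ of functions on $\F_p$, each taking at most $M$ values. Let $P_s$ be the distribution of $f(\cv)=(f_1(c_1),\dots,f_n(c_n))$ when the secret is $s$. The \emph{advantage} of $f$ is
\[
\Adv(\Cc,f)=\max_{s,s'}\tfrac12\|P_s-P_{s'}\|_1 .
\]

\begin{definition}
The leakage threshold $m^*(n,k)$ is the least integer $m\ge1$ for which there are a prime $p>n$, a linear $(n,k)$ scheme $\Cc$ over $\F_p$ and a $2^m$-ary leakage $f$ with $\Adv(\Cc,f)\ge1/2$.
\end{definition}

\section{A Fourier bound for the leakage model}
\label{sec:fourier}

In this section, we fix a scheme $\Cc$ and an $M$-ary leakage $f$. The share vectors of the secret $0$ form an $[n,k-1]$ MDS code. Its dual $\Dc$ is an $[n,r]$ MDS code, of minimum distance $k$. Let $\omega=e^{2\pi\sqrt{-1}/p}$. For $a\in\F_p$ and $l$ in the image of $f_i$, define
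\[
\phi_{i,l}(a)=\frac1p\sum_{x:\,f_i(x)=l}\omega^{ax},\qquad
q_i(a)=\sum_l\frac{|\phi_{i,l}(a)|^2}{\phi_{i,l}(0)} .
\]
If $x$ is uniform on $\F_p$ and $x'$ is uniform on $f_i^{-1}(f_i(x))$, then $q_i(a)=\E\,\omega^{a(x-x')}$. Together with Parseval's identity, this gives
\begin{equation}\label{eq:q}
0\le q_i(a)\le q_i(0)=1,\qquad \sum_{a\in\F_p}q_i(a)\le M .
\end{equation}
For $\av\in\F_p^n$, write $q(\av)=\prod_iq_i(a_i)$. The next lemma is a variant of the estimates in~\cite{BDIR}.

\begin{lemma}\label{lem:fourier}
We have
\[
\Adv(\Cc,f)\le\sum_{\av\in\Dc\setminus\{0\}}q(\av)^{1/2}
\qquad\text{and}\qquad
\sum_{\av\in\Dc}q(\av)^{1/Q}\le M^r .
\]
\end{lemma}

\begin{proof}
Let $U$ be the distribution of the leakage of a uniform vector in $\F_p^n$. The shares of $s$ are uniform on a coset $\cv^*+\Dc^\perp$, so Fourier inversion gives
\[
P_s(l_1,\dots,l_n)=\sum_{\av\in\Dc}\omega^{-\av\cdot\cv^*}\prod_i\phi_{i,l_i}(a_i).
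\]
The term $\av=0$ equals $U(l_1,\dots,l_n)$. Therefore,
\[
\|P_s-U\|_1\le\sum_{\av\in\Dc\setminus\{0\}}\prod_i\sum_l|\phi_{i,l}(a_i)|
\overset{(a)}{\le}\sum_{\av\in\Dc\setminus\{0\}}q(\av)^{1/2},
\]
where $(a)$ is the Cauchy--Schwarz inequality with $\sum_l\phi_{i,l}(0)=1$. The first claim follows from the triangle inequality.

For the second claim, let $I_1,\dots,I_n$ be the cyclic intervals of length $r$ in $\{1,\dots,n\}$. Then
\[
\sum_{\av\in\Dc}q(\av)^{r/n}
\overset{(b)}{=}\sum_{\av\in\Dc}\prod_{j=1}^n\Big(\prod_{i\in I_j}q_i(a_i)\Big)^{1/n}
\overset{(c)}{\le}\prod_{j=1}^n\Big(\sum_{\av\in\Dc}\prod_{i\in I_j}q_i(a_i)\Big)^{1/n}
\overset{(d)}{\le}M^r,
\]
where $(b)$ holds as each index lies in $r$ intervals, $(c)$ is H\"older's inequality, and $(d)$ follows from \eqref{eq:q} because $\Dc$ projects bijectively onto any $r$ coordinates.
\end{proof}

Define $\|a\|_i=\sqrt{1-q_i(a)}$. Primality of $p$ enters through the following lemma, which uses the level set argument of Hal\'asz~\cite{Halasz}.

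\begin{lemma}\label{lem:ball}
Let $p>2M$. For $0<w\le1/2$, the set $\Sc_i(w)=\{a\in\F_p:\|a\|_i\le w\}$ has at most $1+6Mw$ elements. In particular, $\|a\|_i\ge1/(6M)$ for all $a\ne0$.
\end{lemma}

\begin{proof}
We have $\|a\|_i^2=\frac12\E|1-\omega^{a(x-x')}|^2$, and hence $\|a+a'\|_i\le\|a\|_i+\|a'\|_i$. Let $j=\lfloor1/(\sqrt2w)\rfloor\ge1/(2\sqrt2w)$. Every sum $a$ of $j$ elements of $\Sc_i(w)$ has $q_i(a)\ge1/2$. By \eqref{eq:q}, there are at most $2M<p$ such $a$. The Cauchy--Davenport theorem now gives $j(|\Sc_i(w)|-1)+1\le2M$, so $|\Sc_i(w)|-1\le4\sqrt2Mw\le6Mw$. For $w<1/(6M)$, this forces $\Sc_i(w)=\{0\}$.
\end{proof}

\section{Multi-bit leakage}

We first derive a resilience bound from Section~\ref{sec:fourier}. We then construct schemes that meet it.

\subsection{Leakage bound}

For $\av\in\Dc$, define $\nu(\av)\ge0$ by $\sum_i\|a_i\|_i^2=n\nu(\av)^2/2$. Since $1-y\le e^{-y}$,
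\begin{equation}\label{eq:decay}
q(\av)\le\exp\big(-n\nu(\av)^2/2\big).
\end{equation}
Distinct words of $\Dc$ rarely agree, and so only a few of them can have small $\nu$. This is an instance of the Johnson bound, and it is the source of the exponent $3/2$.

\begin{lemma}\label{lem:johnson}
Let $p>2M$, $Q\ge16$ and $w_0=\min\{Q/(96M),1/2\}$. For $0<w\le w_0$, at most $8(1+6Mw)$ words $\av\in\Dc$ satisfy $\nu(\av)\le w$.
\end{lemma}

\begin{proof}
Put $\sigma=1+6Mw$, so that $\sigma\le1+Q/16\le Q/8$. Suppose there are $L$ such words, and let $L_i$ of them have their $i$th coordinate in $\Sc_i(w)$. Each word has $a_i\in\Sc_i(w)$ for at least $n/2$ indices, so $\sum_iL_i\ge Ln/2$. Let $T$ count the triples $(\av,\av',i)$ in which $\av,\av'$ are among these words and $a_i=a_i'$. Then
\[
\frac{L^2n}{4\sigma}\overset{(a)}{\le}\sum_i\frac{L_i^2}{\sigma}
\overset{(b)}{\le}T\overset{(c)}{\le}Ln+L^2r\overset{(d)}{\le}Ln+\frac{L^2n}{8\sigma}.
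\]
Here $(a)$ and $(b)$ follow from the Cauchy--Schwarz inequality and Lemma~\ref{lem:ball}, $(c)$ holds as distinct words agree in fewer than $r$ positions, and $(d)$ uses $\sigma\le Q/8$. Thus $L\le8\sigma$.
\end{proof}

\begin{proposition}\label{prop:bound}
Let $2\le M\le10^{-4}Q^{3/2}/\sqrt\lambda$ and $p>2M$. Every linear $(n,k)$ scheme $\Cc$ over $\F_p$ and every $M$-ary leakage $f$ satisfy
\[
\Adv(\Cc,f)\le27\exp\Big(-\frac{n}{144M^2}\Big).
\]
\end{proposition}

\begin{proof}
Put $y=n/(144M^2)$. We may assume $y\ge1$, as the claim is trivial otherwise. The hypothesis forces $Q\ge700$, and in particular $k\ge n/2$. We split the first sum of Lemma~\ref{lem:fourier} according to whether $\nu(\av)\le w_0$.

A nonzero word has at least $n/2$ nonzero coordinates, so $\nu(\av)\ge1/(6M)$ by Lemma~\ref{lem:ball}. For an integer $j\ge1$, Lemma~\ref{lem:johnson} shows that at most $8(j+2)$ words have both $\nu(\av)\le w_0$ and $j\le6M\nu(\av)<j+1$. By \eqref{eq:decay},
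\begin{equation}\label{eq:low}
\sum_{\av\ne0,\ \nu(\av)\le w_0}q(\av)^{1/2}\le\sum_{j\ge1}8(j+2)e^{-j^2y}\le26e^{-y}.
\end{equation}

For the other words, the hypothesis and $Q\ge700$ give
\begin{equation}\label{eq:gap}
\frac{Qw_0^2}{8}=\min\Big\{\frac{Q^3}{8\cdot96^2M^2},\frac Q{32}\Big\}\ge3\ln Q\ge2\ln M .
\end{equation}
Therefore,
\begin{equation}\label{eq:high}
\sum_{\nu(\av)>w_0}q(\av)^{1/2}
\overset{(a)}{\le}e^{-nw_0^2/8}\sum_{\av\in\Dc}q(\av)^{1/4}
\overset{(b)}{\le}e^{-nw_0^2/8}M^r
\overset{(c)}{\le}e^{-nw_0^2/16}
\overset{(d)}{\le}e^{-y},
\end{equation}
where $(a)$ is due to \eqref{eq:decay}, $(b)$ to Lemma~\ref{lem:fourier} and $Q\ge4$, $(c)$ to \eqref{eq:gap} and $n=Qr$, and $(d)$ to $w_0\ge1/M$. Adding \eqref{eq:low} and \eqref{eq:high} completes the proof.
\end{proof}

\subsection{Constructions and the characterization of the leakage threshold}

We identify $\F_p$ with $\{0,\dots,p-1\}$ and use the $M$-ary rounding map $\rd(x)=\lfloor Mx/p\rfloor$. Its fibers are integer intervals of diameter less than $p/M$. Let $e(x)$ be $x$ minus the midpoint of its fiber. Then $|e(x)|\le p/(2M)$, and $e(x)$ has mean zero when $x$ is uniform.

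\subsubsection{Repair of a single node}
We begin with the attack of~\cite{BS}, analyzed through the variance of the error instead of its maximum.

\begin{proposition}\label{prop:single}
If $M\ge100\sqrt k$, then every linear $(n,k)$ scheme admits an $M$-ary leakage with advantage at least $0.99$.
\end{proposition}

\begin{proof}
Write $s=\sum_{i=1}^kx_i$, where $x_i$ is a fixed nonzero multiple of $c_i$, and leak $\rd(x_i)$. The sum of the midpoints estimates $s$ in $\R/p\Z$ with error $\sum_ie(x_i)$. This error has second moment at most $kp^2/M^2$, trivially for $k\le2$ and by pairwise independence for $k\ge3$. Its absolute value is thus less than $p/6$, except with probability at most $36k/M^2\le0.0036$. The secrets $0$ and $\lfloor p/2\rfloor$ are at distance at least $p/3$, and the claim follows.
\end{proof}

\subsubsection{Centralized repair of $t$ nodes}
Let $W\subseteq\R^n$ be a $t$-dimensional \emph{rational} subspace, i.e., one spanned by integer vectors. Let the columns of $A\in\Z^{n\times t}$ be a basis of the lattice $W\cap\Z^n$, and let $\det W=\sqrt{\det A^{\mathsf T}A}$ be its covolume. Let $\Pi$ be the orthogonal projection onto $W$, and let $|\cdot|$ denote the Euclidean norm. We use two standard facts~\cite[Ch.~1]{Martinet}: $\det W^\perp=\det W$, and $\Pi\Z^n$ is a lattice in $W$ of covolume $1/\det W$.

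We regard the entries of $A^{\mathsf T}\cv\bmod p$ as the contents of $t$ additional nodes. The next lemma bounds the number of values that remain possible for these nodes when $\cv$ is known approximately. The bound depends on the covolume, and not on the lengths of the individual checks.

\begin{lemma}\label{lem:count}
Let $\gamma=(\det W)^{1/t}$ and $\Nc(\rho)=\{A^{\mathsf T}\xv\bmod p:\ \xv\in\Z^n,\ |\Pi\xv|\le\rho\}$. Then
\[
|\Nc(\rho)|\le\Big(\sqrt{2\pi e}\,\gamma\Big(\frac{\rho}{\sqrt t}+\frac12\Big)\Big)^t .
\]
\end{lemma}

\begin{proof}
Since $A^{\mathsf T}\xv=A^{\mathsf T}\Pi\xv$, it suffices to count the points of $\Pi\Z^n$ of norm at most $\rho$. Given $\yv\in W$, round its coordinates independently to adjacent integers, obtaining $\xv\in\Z^n$ with mean $\yv$. Then $\E|\Pi\xv-\yv|^2\le\operatorname{tr}(\Pi)/4=t/4$. Hence the Voronoi cell of each point of $\Pi\Z^n$ lies within distance $\sqrt t/2$ of that point. The cells of the counted points have volume $\gamma^{-t}$ each, and they lie in a ball of radius $\rho+\sqrt t/2$. The unit ball of $\R^t$ has volume at most $(2\pi e/t)^{t/2}$, which gives the claim.
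\end{proof}

To serve as parity checks of an MDS code, all nonzero vectors of $W$ must have large support. This is compatible with a value of $\gamma$ that depends on $Q$ alone.

\begin{lemma}\label{lem:lattice}
Let $r\ge10^4\lambda$. There is a rational subspace $W\subseteq\R^n$ of dimension $t$, where $r/(40\lambda)\le t\le r/(10\lambda)$, such that
\begin{enumerate}
\item every nonzero vector of $W$ has at most $r-2$ zero coordinates, and
\item $\gamma=(\det W)^{1/t}=O(Q^{3/2}\sqrt\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The construction is given in Appendix~\ref{app:lattice}.
\end{proof}

\subsubsection{Schemes obtained by puncturing}
Fix $W$, $A$, $t$ and $\gamma$ as in Lemma~\ref{lem:lattice}. Similarly to~\cite{RKV}, we place the secret on the $t$ jointly repaired nodes and puncture them. Here the nodes hold $s\uv$, for a vector $\uv\in\F_p^t$ to be chosen.

\begin{lemma}\label{lem:complete}
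There is an absolute constant $K$ with the following property. Every prime $p\ge e^{Kr\lambda}$ exceeds $n$, and for every $\uv\in\F_p^t$ there is a linear $(n,k)$ scheme $\Cc_\uv$ over $\F_p$ in which all share vectors $\cv$ of a secret $s$ satisfy $A^{\mathsf T}\cv=s\uv$.
\end{lemma}

\begin{proof}
Both $\det W$ and $r\binom{n+1}{r}$ are at most $e^{O(r\lambda)}$. Choose $K$ so that $p$ exceeds both; in particular, $p>n$. By Lemma~\ref{lem:lattice}, any $r-1$ rows of $A$ contain a nonzero $t\times t$ minor. Its absolute value is at most $\det W<p$ by the Cauchy--Binet formula. Hence any $r-1$ rows of $A$ have rank $t$ over $\F_p$.

Let $H$ be the $(n+1)\times r$ matrix whose first $t$ columns consist of the row $-\uv^{\mathsf T}$ on top of $A$, and whose other entries are distinct indeterminates. On any $r$ rows, the first $t$ columns are independent and can be completed to an invertible matrix. So every $r\times r$ minor of $H$ is a nonzero polynomial. The product of these minors has degree at most $r\binom{n+1}{r}<p$, and thus it is nonzero at some point over $\F_p$. At that point, the kernel of $H^{\mathsf T}$ is an $[n+1,k]$ MDS code. Its first $t$ checks read $A^{\mathsf T}\cv=c_0\uv$.
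\end{proof}

\begin{proposition}\label{prop:joint}
Let $r\ge10^4\lambda$, let $p\ge e^{Kr\lambda}$ be prime, and let each share $c_i$ leak $\rd(c_i)$.
\begin{enumerate}
\item If $k\ge3$ and $M\ge100\gamma$, then the advantage against some $\Cc_\uv$ is at least $0.99$.
\item If $M\ge7\gamma\sqrt{n/t}\;p^{1/t}$, then for some $\Cc_\uv$ the leakage always determines the secret.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $M\le p$, since otherwise $\rd$ is injective. Suppose that share vectors $\cv$ and $\cv'$ of secrets $s$ and $s'$ have the same leakage. Let $\ev$ and $\ev'$ be their vectors of rounding errors. Then
\begin{equation}\label{eq:collision}
\cv-\cv'=\ev-\ev'\ \text{ in }\Z^n,\qquad A^{\mathsf T}(\cv-\cv')\equiv(s-s')\uv\pmod p .
\end{equation}

1) Let $\rho=20\sqrt t\,p/M$. Lemma~\ref{lem:count} gives $|\Nc(\rho)|\le(85\gamma p/M)^t<p^t$, so we can choose $\uv\notin\Nc(\rho)$. Call a share vector typical if $|\Pi\ev|\le\rho/2$. As $k\ge3$, the shares of any fixed secret are pairwise independent and uniform. Hence $\E|\Pi\ev|^2\le tp^2/(4M^2)$, and a share vector is typical with probability at least $1-1/400$. If typical share vectors of the secrets $1$ and $0$ had the same leakage, then \eqref{eq:collision} would give $\uv\in\Nc(\rho)$. So the advantage is at least $1-2/400$.

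2) Let $\rho=\sqrt n\,p/M$. Lemma~\ref{lem:count} gives $|\Nc(\rho)|\le(7\gamma\sqrt{n/t}\,p/M)^t\le p^{t-1}$. At most $(p-1)p^{t-1}$ vectors $\uv$ satisfy $a\uv\in\Nc(\rho)$ for some $a\in\F_p\setminus\{0\}$. Choose any other $\uv$. Share vectors with the same leakage have $|\cv-\cv'|\le\rho$, so \eqref{eq:collision} gives $(s-s')\uv\in\Nc(\rho)$. This forces $s=s'$.
\end{proof}

\subsubsection{The leakage threshold}
We now combine the bound with the two attacks.

\begin{theorem}\label{thm:main}
For all $1\le k\le n$,
\[
\log\min\Big\{\sqrt n,\frac{Q^{3/2}}{\sqrt\lambda}\Big\}-O(1)\ \le\ m^*(n,k)\ \le\ \log\min\big\{\sqrt n,\,Q^{3/2}\sqrt\lambda\big\}+O(1).
\]
\end{theorem}

\begin{proof}
Let $M=2^m\ge2$ be at most both $\sqrt n/30$ and $10^{-4}Q^{3/2}/\sqrt\lambda$. Every prime $p>n$ exceeds $2M$, and Proposition~\ref{prop:bound} bounds the advantage by $27e^{-6}<1/2$. This proves the lower bound.

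Proposition~\ref{prop:single} gives $m^*\le\log\sqrt k+O(1)$. It remains to show $m^*\le\log(Q^{3/2}\sqrt\lambda)+O(1)$. If $k\le2$ or $r<10^4\lambda$, then $k=O(Q\lambda)$ and the previous bound suffices. Otherwise, apply the first part of Proposition~\ref{prop:joint} together with Lemma~\ref{lem:lattice}.
\end{proof}

\begin{remark}
At a fixed rate $R$ and for large $n$, the threshold is $(\frac32+o(1))\log\frac1{1-R}$, where $o(1)$ vanishes as $R\to1$. At the other end, suppose $r\le n^{2/3}/(\ln en)^{1/3}$, so that $Q^3/\lambda\ge n$. The proof then shows that each individual scheme with $p>n$, including Shamir's, tolerates $\frac12\log n\pm O(1)$ bits and no more.
\end{remark}

\begin{theorem}\label{thm:exact}
Fix $0<R<1$. For all sufficiently large $n$ and all $k\le Rn$, there is a linear $(n,k)$ scheme over a prime field of size exponential in $n$ whose secret is determined by $O\big(\ln^2\frac{e}{1-R}\big)$ bits from each share.
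\end{theorem}

\begin{proof}
We have $r\ge(1-R)n$ and $\lambda\le\ln\frac e{1-R}$, so $r\ge10^4\lambda$ for large $n$. Choose a prime between $e^{Kr\lambda}$ and $2e^{Kr\lambda}$. By Lemma~\ref{lem:lattice}, $\log(\gamma\sqrt{n/t})=O(\lambda)$ and $(\log p)/t=O(\lambda^2)$. The second part of Proposition~\ref{prop:joint} gives the claim.
\end{proof}

\section{One-bit leakage}
\label{sec:onebit}

The volume argument above loses a constant factor in $M$, so it cannot reach $M=2$. For this case, we describe the scheme through a generator matrix. We use the following standard expander construction (cf.~\cite{SS}), which is proved in Appendix~\ref{app:sparse}.

\begin{lemma}\label{lem:sparse}
Let $1\le k\le n$, $d=\lceil\log(9n/k)\rceil$ and $b=16dk$. There is an $n\times b$ matrix $G$ of nonnegative integers, with all row sums equal to $d$, in which any $k$ rows are linearly independent over every field.
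\end{lemma}

We measure distances in $\F_p$ cyclically. For an integer $J\ge1$, every element of $\F_p$ is within $p/J$ of the set $\Gamma_J=\{\lfloor jp/J\rfloor:0\le j<J\}$. Hence, for every $\yv\in\F_p^b$, there is $\hat\yv\in\Gamma_J^b$ such that
\begin{equation}\label{eq:net}
(G\yv)_i\text{ is within }dp/J\text{ of }(G\hat\yv)_i\quad\text{for all }i .
\end{equation}

\begin{theorem}\label{thm:onebit}
Let $1\le k\le10^{-5}n$, let $p\ge2^{n/8}$ be prime, and let $\Sigma\subseteq\F_p$ have at most $2^{n/4}$ elements. There are a linear $(n,k)$ scheme over $\F_p$ and a one-bit leakage under which distinct secrets in $\Sigma$ never give the same leakage. In particular, if $p\le2^{n/4}$, then one bit from each share determines the entire secret.
\end{theorem}

\begin{proof}
Take $G$ from Lemma~\ref{lem:sparse}. Choose $\vv,\wv\in\F_p^n$ and $T\in\F_p^{b\times(k-1)}$ independently and uniformly. The code consists of the words
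\[
c_0=s,\qquad\cv=s\vv+GT\zv\qquad(s\in\F_p,\ \zv\in\F_p^{k-1}).
\]
The bit $f_i(c_i)$ tells which of the halves $\{0,\dots,\frac{p-1}2\}$ and $\{\frac{p+1}2,\dots,p-1\}$ contains $c_i+w_i$. We verify the two required properties.

\begin{itemize}
\item \textbf{MDS property:} The generator matrix has the rows $(1,0,\dots,0)$ and $(v_i,(GT)_i)$ for $1\le i\le n$. Any $k$ rows of $G$ are independent, so any $k$ rows of the latter kind take arbitrary values as $(\vv,T)$ varies. Thus every $k\times k$ minor is a nonzero polynomial in $(\vv,T)$ of degree at most $k$. By the Schwartz--Zippel lemma, some minor vanishes with probability at most $k\binom{n+1}k/p$. This is at most $1/4$, since $4k\binom{n+1}k\le(8en/k)^k\le2^{n/8}$.

\item \textbf{Recovery:} Let $J=100d$. Suppose that distinct $s,s'\in\Sigma$ have share vectors with equal leakage. By \eqref{eq:net}, there are $\hat\yv,\hat\yv'\in\Gamma_J^b$ such that, for every $i$, the two elements
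\[
sv_i+w_i+(G\hat\yv)_i\qquad\text{and}\qquad s'v_i+w_i+(G\hat\yv')_i
\]
are within $p/100$ of the same half. For fixed $s,s',\hat\yv,\hat\yv'$, these $2n$ elements are independent and uniform, because $s\ne s'$. At most $0.53p$ elements are within $p/100$ of a given half. So the event has probability at most $(2\cdot0.53^2)^n\le2^{-4n/5}$.

Put $R=k/n\le10^{-5}$. As $d\le\log(18/R)$, we have $2b\log J=32Rd\log(100d)\,n\le n/10$. By the union bound, recovery fails with probability at most
\[
|\Sigma|^2J^{2b}\,2^{-4n/5}\le2^{n/2+n/10-4n/5}=2^{-n/5}.
\]
\end{itemize}
The two failure probabilities sum to less than one, so some choice of $\vv,\wv,T$ has both properties.
\end{proof}

\begin{remark}
We have not optimized the constant $10^{-5}$. The rate above which all linear schemes resist one bit is now known to lie strictly between $0$ and $1$. We do not determine its value.
\end{remark}

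\section{Applications to MDS Max-LINSAT}

An instance of MDS Max-LINSAT consists of an $[n,k]$ MDS code over $\F_p$ and sets $S_1,\dots,S_n\subseteq\F_p$. Its value is the maximum, over all codewords $\cv$, of the fraction of indices with $c_i\in S_i$. Consider balanced instances, where $|S_i|/p\to1/2$, of rate $R=k/n$. Every such instance has value at least
\begin{equation}\label{eq:semicircle}
\frac12+\sqrt{\frac R2\Big(1-\frac R2\Big)}-o(1),
\end{equation}
which is the semicircle law of~\cite{DQI}; see also~\cite{SWa}. Sun and Wootters~\cite{SWa} define the \emph{saturation threshold} as the least rate at which the value is always $1-o(1)$, and they show that it is below $0.7496$ for all MDS codes. The construction of Section~\ref{sec:onebit} gives a bound in the opposite direction.

\begin{theorem}\label{thm:linsat}
Let $R=k/n\le1/2$ and let $p>n2^n$ be prime. There is an MDS Max-LINSAT instance over $\F_p$ with $|S_i|=(p+1)/2$ for all $i$ whose value is at most $\frac12+O(\sqrt R\log(1/R))$.
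\end{theorem}

\begin{proof}
Take $G$ from Lemma~\ref{lem:sparse}. Since $p>k\binom nk$, the argument used for Theorem~\ref{thm:onebit} gives $T\in\F_p^{b\times k}$ such that the columns of $GT$ generate an MDS code. Let the $S_i$ be independent uniform translates of $\{0,\dots,\frac{p-1}2\}$. Put $J=\lceil d/\sqrt R\rceil$ and $\tau=\sqrt{(b/n)\ln J}$, so that $\tau=O(\sqrt R\log(1/R))$.

Fix $\hat\yv\in\Gamma_J^b$. The $n$ events that $(G\hat\yv)_i$ is within $\sqrt R\,p$ of $S_i$ are independent. Each has probability at most $\frac12+\frac1{2p}+2\sqrt R\le\frac12+3\sqrt R$. By Hoeffding's inequality, more than $(\frac12+3\sqrt R+\tau)n$ of them occur with probability at most $e^{-2\tau^2n}=J^{-2b}$. There are at most $J^b$ vectors $\hat\yv$, so for some choice of the sets this happens for none of them. Every codeword has the form $G\yv$, and \eqref{eq:net} shows that the value is at most $\frac12+3\sqrt R+\tau$.
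\end{proof}

\begin{remark}
Thus the saturation threshold for the class of all MDS codes over prime fields is positive. Moreover, for this class, the gain over $1/2$ in \eqref{eq:semicircle} is optimal up to a factor $O(\log(1/R))$.
\end{remark}

\appendices

\section{Sparse matrices: proof of Lemma~\ref{lem:sparse}}
\label{app:sparse}

Each row makes $d$ independent uniform picks among the $b$ columns, and $G_{ij}$ is the number of times that row $i$ picks column $j$. It suffices that, in every nonempty set of at most $k$ rows, some column is picked exactly once. Indeed, such a set cannot be the support of a linear dependency over any field.

Fix a set of $h\le k$ rows and reveal its $dh$ picks in order. If no column is picked exactly once, then at least $dh/2$ picks repeat an earlier one. This has probability at most
\[
2^{dh}\Big(\frac{dh}{b}\Big)^{dh/2}=2^{-dh}\Big(\frac hk\Big)^{dh/2}\le\Big(\frac{h}{2^dk}\Big)^h,
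\]
where we used $d\ge2$. There are at most $(en/h)^h$ such sets, and $2^dk\ge9n$. The total failure probability is therefore at most $\sum_{h\ge1}(e/9)^h<1$. \qed

\section{Parity checks of small covolume: proof of Lemma~\ref{lem:lattice}}
\label{app:lattice}

The construction has two stages. The first gives a subspace with constant relative distance and constant $\gamma$. The second amplifies the distance by a random linear map, in the spirit of~\cite{ABNNR}, while controlling the covolume. Let $N=\lfloor r/(10\lambda)\rfloor$. Then $N\ge1000$ and $N\ge r/(20\lambda)$.

\subsection{First stage}

Apply Lemma~\ref{lem:sparse} with $N$ and $\lceil N/1000\rceil$ in place of $n$ and $k$. This gives an $N\times b$ matrix $G$ with row sums $d\le14$, where $b\le224\lceil N/1000\rceil\le N/2$. Let $W_0=\{\av\in\R^N:\av^{\mathsf T}G=0\}$. Its dimension $t$ lies between $N/2$ and $N$, and hence in the required range. Every nonzero vector of $W_0$ has more than $N/1000$ nonzero coordinates.

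A maximal independent set of columns of $G$ generates a full-rank sublattice of $W_0^\perp\cap\Z^N$. A column with sum $g$ has norm at most $g\le2^g$, and the column sums add up to $dN$. By Hadamard's inequality,
\begin{equation}\label{eq:base}
\det W_0=\det W_0^\perp\le2^{dN}\le2^{28t}.
\end{equation}

\subsection{Second stage}

Let $\kappa=\lceil4000e^6Q^2\rceil$. Let $B\in\Z^{n\times N}$ have independent rows $B_1,\dots,B_n$. Each row is a sum of $\kappa$ independent uniformly chosen unit coordinate vectors with independent uniform signs. We show that $W=BW_0$ has both properties with positive probability.

\subsubsection{Zero coordinates}
Fix a nonzero $\av\in W_0$. Then $B_i\av$ is a randomly signed sum of $\kappa$ coordinates of $\av$. The number $X$ of nonzero terms is binomial, with success probability at least $10^{-3}$. By the Littlewood--Offord inequality of Erd\H{o}s~\cite{Erdos}, a randomly signed sum of $X$ nonzero reals vanishes with probability at most $2^{-X}\binom{X}{\lfloor X/2\rfloor}\le(X+1)^{-1/2}$. Hence
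\begin{equation}\label{eq:lo}
\Pr[B_i\av=0]\le\Big(\E\frac1{X+1}\Big)^{1/2}\le\Big(\frac{1000}{\kappa+1}\Big)^{1/2}\le\frac1{2e^3Q}.
\end{equation}

For each set $I$ of fewer than $t$ row indices, choose a nonzero $\av_I\in W_0$ that is annihilated by the rows in $I$. We make this choice as a function of those rows only.

Suppose that some nonzero $\av\in W_0$ is annihilated by a set $Z$ of $r-1$ rows. As functionals on $W_0$, these rows have rank less than $t$. So they are spanned by the rows in some $I\subseteq Z$ with $|I|<t$, and then all rows in $Z$ annihilate $\av_I$. Since $r-t\ge r/2$, at least $z=\lceil r/2\rceil$ rows outside $I$ annihilate $\av_I$.

For fixed $I$, the rows outside $I$ are independent of $\av_I$. By \eqref{eq:lo}, the last event has probability at most
\[
\binom nz(2e^3Q)^{-z}\le(2eQ)^z(2e^3Q)^{-z}\le e^{-r}.
\]
The function $x\ln(en/x)$ increases on $(0,n]$, so the number of sets $I$ is at most
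\[
\Big(\frac{en}N\Big)^N\le\exp\Big(\frac r{10\lambda}\big(\lambda+\ln10+\ln\lambda\big)\Big)\le e^{r/2}.
\]
Thus, with probability at least $1-e^{-r/2}$, the vector $B\av$ has at most $r-2$ zero coordinates for every nonzero $\av\in W_0$. In that case $B$ is injective on $W_0$, so $\dim W=t$, and the first property holds.

\subsubsection{Covolume}
The signs are independent, so $\E(B_i\av)^2=\kappa|\av|^2/N$ for every $\av\in\R^N$. The sum of the squared singular values of $B$ restricted to $W_0$ therefore has mean $n\kappa t/N$. With probability at least $1/2$, it is at most twice this mean. As $e^{-r/2}<1/2$, we can fix a matrix $B$ that satisfies both this bound and the first property.

By the inequality of arithmetic and geometric means, the product of the $t$ singular values is at most $(2n\kappa/N)^{t/2}$. Since $B(W_0\cap\Z^N)$ is a full-rank sublattice of $W\cap\Z^n$, we obtain
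\[
\gamma=(\det W)^{1/t}\le(\det W_0)^{1/t}\sqrt{\frac{2n\kappa}N}
\overset{(a)}{\le}2^{28}\sqrt{40Q\lambda\kappa}=O\big(Q^{3/2}\sqrt\lambda\big),
\]
where $(a)$ follows from \eqref{eq:base} and $n/N\le20Q\lambda$. This is the second property. \qed

\end{document}
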